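# Scanning the Earth with solar neutrinos at finite energy resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the night-time $^8$B neutrino signal reveals about a spherically symmetric Earth when the neutrino energy is poorly reconstructed. We keep three flavors and all orders in the matter potential, and allow arbitrary density jumps. For a Gaussian resolution of any finite width, the statistical distance between two Earth models is equivalent, up to constants, to a weighted mean square difference of their column densities. The joint distribution in nadir angle and reconstructed energy therefore fixes the density at every radius the neutrinos reach, despite attenuation. With $N$ events, the best possible worst-case mean error over profiles of bounded variation is of order $N^{-1/4}$, as it is for perfect resolution. The $1\sigma$ range for the depth of a single jump shrinks as $(N\ln N)^{-1/2}$, with a coefficient that we compute. Some energy information is needed: in the linear approximation, attenuation makes a family of density perturbations exactly invisible in the energy-integrated distribution.

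## I Introduction

Super-Kamiokande has observed the regeneration of solar $\nu_e$ in the Earth at about the $3\sigma$ level [1]. JUNO now measures $\Delta m^2_{21}$ and $\theta_{12}$ precisely [2], and DUNE may record more than $10^5$ boron neutrinos [3, 4]. It is therefore natural to treat the Earth, rather than the oscillation parameters, as the unknown.

Ioannisian, Smirnov and Wyler [3] proposed scanning the Earth through the dependence of the night excess on the nadir angle $\eta$. They computed this dependence for the PREM profile at lowest order in the potential and traced its features to individual density jumps. Their main obstacle is the attenuation effect [5]. With energy resolution $\sigma_E$ and oscillation length $l_\nu$, a structure at distance $d$ from the detector is suppressed by

$$F(d)\simeq e^{-2d^2/\lambda_{att}^2},\qquad \lambda_{att}=l_\nu\frac{E}{\pi\sigma_E}.\tag{1}$$

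Remote structures were later shown to reappear at second order [6]. Bakhti and Smirnov [7] treated three-dimensional Earth models and found that next-generation detectors will separate them by at most $(1-2)\sigma$. Fast numerical treatments of the forward problem are also available [8].

Less is known about the inverse problem. Akhmedov, Tórtola and Valle [9] invert the energy spectrum on a single chord in the low-density approximation, and there the finite resolution has to be undone by deconvolution. The uniqueness and stability theorems of Ilmavirta [10] and of Monard, Nickl and Paternain [11] use the evolution matrix, at least up to a phase, on all chords. A solar neutrino detector does not measure this matrix. To our knowledge it has not been established whether the smeared nadir distribution determines the profile, or how accurately it can do so.

Here we answer both questions. Let $X(\eta)$ be the difference between the integrals of two potentials along the chord with nadir angle $\eta$. Our main result is that, for any finite resolution, the $\Delta\chi^2$ per event between the two models is bounded above and below by constant multiples of

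$$\int X(\eta)^2\cos^2\eta\;d\cos\eta ,$$

whenever the exposure is bounded above and below. Oscillation scanning is thus equivalent to a measurement of column densities, and attenuation affects only the constants. From this we derive the optimal accuracy of the scan. We also show that the energy-integrated distribution, on which the analysis of [3] concentrates, does not determine the profile in the linear approximation.

We use the idealizations of [3]: a spherical Earth, a detector at its surface, a point-like Sun, adiabatic conversion in the Sun, and incoherent mass states at the Earth. Oscillation parameters, detector response and background are taken as known.

Sec. II gives an exact comparison of two profiles. Sec. III includes the energy resolution and treats the energy-integrated distribution. Sec. IV derives the attainable accuracy and gives estimates for DUNE. We conclude in Sec. V.

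## II Oscillations in the Earth

In the derivations, lengths are in units of the Earth radius $R_E$. A chord has length $L=2\ell$, where $\ell=\cos\eta$. The potential $V(r)$ is any measurable function with $0\le V\le V_{max}$. The neutrino energy lies between the reaction threshold and the end of the spectrum, $0<E_1\le E\le E_2$. The symbols $c$ and $C$ denote positive constants that may change from line to line. They never depend on the profiles being compared.

The Hamiltonian is

$$H(x)=H_0+V(x)\Pi,\qquad H_0=\sum_i\frac{m_i^2}{2E}|\nu_i\rangle\langle\nu_i|,\qquad \Pi=|\nu_e\rangle\langle\nu_e| .$$

Put $q_i=|U_{ei}|^2$. Neutrinos arrive in the state $\rho=\sum_ip_i(E)|\nu_i\rangle\langle\nu_i|$, where $p_i$ is $|U^m_{ei}|^2$ averaged over the production region.

The masses are distinct and all $q_i\neq0$. Hence the eigenvalues in solar matter never cross, and every eigenstate has a nonzero $\nu_e$ component. The $p_i$ are therefore positive and real-analytic for $E\ge0$, with $p_i(0)=q_i$.

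If $S(x,x')$ is the evolution matrix, the probability to detect $\nu_e$ is

$$P(E,\ell)={\rm Tr}\left[\Pi\,S(L,0)\,\rho\,S^\dagger(L,0)\right].$$

It is an average of the $p_i$ with weights $|\langle\nu_e|S|\nu_i\rangle|^2$, so $P\ge p_{min}>0$ on $[E_1,E_2]$.

Take two profiles $V_1,V_2$ and write $\delta V=V_1-V_2$, $\delta P=P_1-P_2$. Evolve the initial state forward in the first profile and the detected state backward in the second:

$$\rho_1(x)=S_1(x,0)\rho S_1^\dagger(x,0),\qquad Q_2(x)=S_2^\dagger(L,x)\Pi S_2(L,x).$$

These obey $\rho_1'=-i[H_1,\rho_1]$ and $Q_2'=-i[H_2,Q_2]$. The trace ${\rm Tr}(Q_2\rho_1)$ equals $P_2$ at $x=0$ and $P_1$ at $x=L$. Integrating its derivative gives

$$\delta P=\int_0^Ldx\,\delta V(x)\,k(x),\qquad k(x)=-i\,{\rm Tr}\big(\rho_1(x)[Q_2(x),\Pi]\big).\tag{2}$$

This is exact. It is a version of the pseudo-linearization identity used in [10, 11].

The Hamiltonians are bounded, so $Q_2=\Pi+O(\ell)$ and $\rho_1=\rho+O(\ell)$ for all $\ell\le1$. Since $[H_2,\Pi]=[H_0,\Pi]$, we also have $Q_2'=-i[H_0,\Pi]+O(\ell)$. Consequently

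$$k'(x)=-\gamma(E)+O(\ell),\qquad k(L)=0,\tag{3}$$

uniformly in energy, position and profiles, where

$$\gamma(E)={\rm Tr}\big(\rho[[H_0,\Pi],\Pi]\big)=\frac1E\sum_{i<j}q_iq_j(p_i-p_j)(m_i^2-m_j^2).\tag{4}$$

The value of the kernel at the deepest point of the chord will be important:

$$\kappa(E,\ell)\equiv k(\ell)=\gamma(E)\,\ell+O(\ell^2).\tag{5}$$

We now use spherical symmetry. Put $u=1-r^2$, $t=\ell^2$ and $V(r)=v(u)$. At distance $y$ from the midpoint of the chord, $u=t-y^2$. The difference of column densities is therefore the Abel transform

$$X(t)\equiv\int_0^L\delta V\,dx=\int_0^t\frac{\delta v(u)\,du}{\sqrt{t-u}} .\tag{6}$$

Its inversion reads

$$\Phi(t)\equiv\int_0^t\delta v(u)\,du=\frac1\pi\int_0^t\frac{X(\tau)\,d\tau}{\sqrt{t-\tau}} .\tag{7}$$

Only the even part $k_+(y)=\frac12[k(\ell+y)+k(\ell-y)]$ contributes to (2). At fixed $E$ and $\ell$ this gives

$$\delta P=\kappa X(t)+Z,\qquad Z=\int_0^t\delta v(t-s)\,m(s)\,ds,\qquad m(s)=\frac{k_+(\sqrt s)-\kappa}{\sqrt s}.$$

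The constant $\gamma$ in (3) cancels in $k_+'$, so $|k_+'|\le C\ell$. It follows that $|m(s)|\le C\ell$ and $|m'(s)|\le C\ell/s$. Integration by parts then yields

$$|Z|\le C\ell\left[|\Phi(t)|+\int_0^t|\Phi(t)-\Phi(t-s)|\,\frac{ds}{s}\right].$$

According to (7),

$$\Phi(t)-\Phi(t-s)=\frac1\pi\int_0^tX(t-a)\left[a^{-1/2}-(a-s)_+^{-1/2}\right]da,\tag{8}$$

where the second term in the bracket is zero for $a<s$. Direct integration gives

$$\int_0^1\left|a^{-1/2}-(a-s)_+^{-1/2}\right|\frac{ds}s=a^{-1/2}\ln\frac4a\le Ca^{-3/4}.$$

We thus obtain the basic estimate

$$\big|\delta P(E,\ell)-\kappa(E,\ell)X(t)\big|\le C\ell\,\mathcal TX(t),\qquad \mathcal TX(t)\equiv\int_0^t\frac{|X(\tau)|\,d\tau}{(t-\tau)^{3/4}} .\tag{9}$$

The signal on a chord is proportional to the column density on that chord, up to a correction controlled by the column densities on shallower chords. Neither smoothness nor smallness of the potentials has been used.

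It remains to show that the coefficient $\kappa$ cannot vanish at all energies. We need one fact about linear evolution equations. If uniformly bounded coefficients converge weakly, meaning against every integrable function, the solutions converge uniformly. Indeed, the solutions are equicontinuous, and each limit point satisfies the limiting integral equation, whose solution is unique.

For fixed $\ell>0$ and fixed profiles, $\kappa$ is real-analytic in $E>0$. Let $E\to0$ and use the interaction picture with respect to $H_0$. The off-diagonal elements of the potential tend weakly to zero by the Riemann–Lebesgue lemma, so the evolution becomes diagonal in the mass basis. Inserting this in (2) gives

$$\kappa=2\sum_{i<j}q_iq_j(q_i-q_j)\sin\left[\frac{m_i^2-m_j^2}{2E}\,\ell+(q_i-q_j)\int_\ell^LV_2\,dx\right]+o(1).\tag{10}$$

The three frequencies are distinct and the amplitudes are nonzero, so this does not tend to zero. Hence $\kappa(\cdot,\ell)\not\equiv0$.

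The same holds for $\gamma$. For $q_i\simeq(0.676,0.302,0.022)$, the limit of $E\gamma(E)$ as $E\to0$ is about $-3.5\times10^{-5}$ eV$^2$ for normal ordering and $+2.3\times10^{-5}$ eV$^2$ for inverted ordering. Low energies enter here only through analytic continuation and need not be observed.

## III The relative excess of night events

Events are recorded in some interval of the reconstructed energy $E_r$. The response is

$$G(E_r,E)\propto g(E_r,E)\,\sigma_{CC}(E)f_B(E),$$

where $f_B$ is the boron spectrum and $\sigma_{CC}$ the cross-section. The function $g$ is a Gaussian in $E_r-E$ with variance $\sigma_E^2=a_0+a_1E+a_2E^2>0$. The coefficients $a_i\ge0$ may be arbitrarily large. We put $G_0(E_r)=\int G\,dE$ and normalize $\int G_0\,dE_r=1$ over the recorded interval.

With a background $B(E_r)\geq 0$, the event rate and the relative excess are

$$n(E_r,\ell)=B+\int G\,P\,dE,\qquad A_{ND}=\frac{\int G\,(P-P_D)\,dE}{\int G\,P_D\,dE}.$$

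The day probability $P_D$ does not depend on the Earth, so $n$ and $A_{ND}$ carry the same information.

Let $w(\ell)$ be the fraction of night time per unit $\ell$ on the accessible range $0\le\ell\le\ell_m$, and put $t_m=\ell_m^2$. The annual exposure is given in [12]. We assume only that $w$ is integrable, continuous except at finitely many points, and bounded below by $w_->0$.

The events form a Poisson process of intensity $Nwn$, where $N$ is proportional to their expected number. Two models are separated by

$$\Delta\chi^2=N\int d\ell\,w\int dE_r\,\frac{(n_1-n_2)^2}{n_2}.$$

Define a seminorm on functions of energy by

$$\|\phi\|^2=\int dE_r\,\frac{\left(\int G\phi\,dE\right)^2}{B+G_0}\le\sup|\phi|^2 .$$

Since $p_{min}(B+G_0)\le n\le B+G_0$, we have

$$N\int w\,\|\delta P\|^2d\ell\le\Delta\chi^2\le\frac N{p_{min}}\int w\,\|\delta P\|^2d\ell .\tag{11}$$

Smearing does not annihilate any nonzero analytic $\phi$. To see this, suppose $\|\phi\|=0$ and put $\psi=\sigma_{CC}f_B\phi$. The function $\int g\psi\,dE$ is entire in $E_r$ and vanishes on an interval, so it vanishes everywhere. Its $j$th moment is $\int\psi(E)\,\pi_j(E)\,dE$, where

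$$\pi_j(E)=\sum_i\binom j{2i}(2i-1)!!\;E^{j-2i}\sigma_E^{2i}$$

is a polynomial of degree exactly $j$. Thus $\psi$ is orthogonal to all polynomials on $[E_1,E_2]$ and must vanish. Analyticity gives $\phi\equiv0$. This is the only property of the Gaussian that we need, and it also holds for perfect resolution.

By Sec. II, $\|\kappa\|/\ell$ is then positive for every $\ell$ and every pair of profiles. This includes $\ell=0$, where it equals $\|\gamma\|$.

The positivity is uniform. Rescale the chord to $[0,2]$ and allow the two potentials on it to be arbitrary measurable functions with values in $[0,V_{max}]$. These functions form a compact set under weak convergence. By the continuity fact of Sec. II and by (5), $\|\kappa\|/\ell$ is jointly continuous in the two potentials and in $\ell\in[0,1]$. It therefore has a positive minimum:

$$c\,\ell\le\|\kappa(\cdot,\ell)\|\le C\ell .\tag{12}$$

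Put $Y(t)=\|\delta P(\cdot,\ell)\|/\ell$. Equations (9) and (12) give

$$Y\le C(|X|+\mathcal TX),\qquad |X|\le C(Y+\mathcal TX).\tag{13}$$

To remove $\mathcal TX$, introduce the norm

$$|X|_\mu^2=\int_0^{t_m}t^{1/2}e^{-2\mu t}X^2\,dt .$$

The Cauchy–Schwarz inequality and $\int_0^t(t-\tau)^{-3/4}\tau^{-1/2}d\tau=Ct^{-1/4}$ imply

$$t^{1/2}e^{-2\mu t}(\mathcal TX)^2\le C\int_0^t\frac{e^{-\mu(t-\tau)}}{(t-\tau)^{3/4}}\;\tau^{1/2}e^{-2\mu\tau}X(\tau)^2\,d\tau .$$

Integrating over $t$, we find $|\mathcal TX|^2_\mu\le C\mu^{-1/4}|X|_\mu^2$. For a sufficiently large fixed $\mu$, the term $\mathcal TX$ in (13) can be absorbed, and $|X|_\mu$ and $|Y|_\mu$ bound each other. The exponential weight changes only the constants, and $t^{1/2}dt=2\ell^2d\ell$. We have proved the following.

**Result 1.** *For any finite resolution and any two radial profiles with values in $[0,V_{max}]$,*

$$c\int_0^{\ell_m}\ell^2X^2\,d\ell\;\le\;D^2\equiv\int_0^{\ell_m}\|\delta P\|^2d\ell\;\le\;C\int_0^{\ell_m}\ell^2X^2\,d\ell .\tag{14}$$

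*Moreover $\Delta\chi^2\ge Nw_-D^2$, and $\Delta\chi^2\le CND^2$ if $w$ is bounded. In particular, $A_{ND}(E_r,\eta)$ determines $V(r)$ for almost every $r>(1-\ell_m^2)^{1/2}$.*

The last statement follows from (7). Smaller radii are never crossed. At Homestake $\eta\ge0.365$ [3], so the profile is determined down to $r\simeq2270$ km, which includes the outer 1200 km of the core.

There is no conflict with attenuation. The chord that grazes a shell meets it at distance $\ell$ from the detector. Attenuation makes $\|\kappa(\cdot,\ell)\|$ small, but by how much does not depend on how thin the shell is.

We now ask what is lost by integrating over all $E_r$. For the rest of this section only, we use the linear approximation, in which $k$ takes its vacuum value. Then

$$\delta A_{ND}(\ell)\propto\int_0^L\delta V(x)\,K(L-x)\,dx ,$$

where $K$ is an odd entire function. In the approximation (1) used in [3],

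$$K(d)=F(d)\sin(2\pi d/l_\nu).\tag{15}$$

The role of $\kappa$ is now played by the single number $K(\ell)$, which has zeros. Assume that $K'(0)\ne0$, $K(\ell_m)\neq0$, and that the zeros $\ell_1<\ell_2<\dots$ in $(0,\ell_m)$ are simple. Put $t_j=\ell_j^2$.

Introduce

$$z(t)=\int_0^tX\,d\tau=2\int_0^t\delta v(u)\sqrt{t-u}\;du .$$

Expand $\frac12[K(\ell+y)+K(\ell-y)]$ in powers of $y^2=t-u$. For $i\ge1$, with ${\rm B}$ the beta function,

$$\int_0^t\delta v(u)(t-u)^{i+1/2}du=\frac1{2{\rm B}(i,3/2)}\int_0^t(t-\tau)^{i-1}z(\tau)\,d\tau .$$

The condition $\delta A_{ND}\equiv0$ therefore becomes

$$K(\ell)\,z'+\tfrac14K''(\ell)\,z+\int_0^tM(t,\tau)z(\tau)\,d\tau=0,\qquad z(0)=0.\tag{16}$$

After division by $\ell$, all coefficients are entire in $t$ and $\tau$. Away from the $t_j$ this is a regular Volterra equation, whose solutions are smooth and continue uniquely.

Near $t_j$, put $s=t-t_j$ and multiply (16) by $s/K(\ell)$. Removing a smooth nonvanishing integrating factor from $z$ leaves a function $\zeta$ with

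$$s\,\zeta'-\beta_j\zeta=\varphi(s),\qquad \beta_j=-\frac{\ell_jK''(\ell_j)}{2K'(\ell_j)} .\tag{17}$$

Here $\varphi$ is the integral of $z$ over $[0,t]$ against a smooth kernel.

Suppose first that $\delta v$ vanishes for $u<t_j$. For $s>0$, and whenever the integral converges, (17) is equivalent to

$$\zeta=b_0\,s^{\beta_j}+s^{\beta_j}\int_0^s\xi^{-\beta_j-1}\varphi(\xi)\,d\xi \tag{18}$$

with a constant $b_0$. There are two cases.

(i) Let $\beta_j<3/2$. A bounded $\delta v$ gives $\zeta=O(s^{3/2})$ and $\varphi=O(s^{5/2})$, which forces $b_0=0$. The supremum of $|\zeta|/s^{3/2}$ on $(0,\epsilon]$ is then at most $C\epsilon$ times itself. So $\zeta=0$, and no perturbation can start at $t_j$.

(ii) Let $\beta_j>3/2$ and take $b_0=1$. The right side of (18) is a contraction on functions of size $O(s^{\beta_j})$ on a short interval. This gives a solution $\zeta=s^{\beta_j}[1+O(s)]$. By (17), $\zeta'=O(s^{\beta_j-1})$ and $\zeta''=O(s^{\beta_j-2})$, so $z'$ is Hölder continuous with an exponent above $1/2$.

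The solution in (ii) can be continued through any later zero with index $\beta>3/2$. Centering $s$ on that zero, write (17) on $|s|\le\epsilon$ as

$$\zeta(s)=b_\pm|s|^\beta-|s|^\beta\int_{|s|}^\epsilon\xi^{-\beta-1}\varphi(\pm\xi)\,d\xi,\qquad \pm s>0 .\tag{19}$$

The constant $b_-$ is fixed by the solution already built, and we choose $b_+=0$. The right side is a contraction in the supremum norm, with constant $O(\epsilon)$. Thus there is a bounded solution, and $\varphi$ is Lipschitz.

Since $\beta>1$, (19) gives $\zeta=-\varphi(0)/\beta+O(|s|)$, and (17) shows that $\zeta$ is Lipschitz. Then $\varphi'$ is Lipschitz as well. A second use of (19) gives

$$\zeta=-\frac{\varphi(0)}\beta-\frac{\varphi'(0)}{\beta-1}\,s+\tilde\zeta,\qquad \tilde\zeta=O(|s|^{1+\alpha}),$$

for any $\alpha$ with $\frac12<\alpha<\min(1,\beta-1)$. By (17), $\tilde\zeta'=O(|s|^\alpha)$ and $\tilde\zeta''=O(|s|^{\alpha-1})$. So $z'$ remains Hölder continuous with an exponent above $1/2$.

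Finally, $X=z'$ is the Abel transform of

$$\delta v(t)=\frac1\pi\left[\frac{X(t)}{\sqrt t}+\frac12\int_0^t\frac{X(t)-X(\tau)}{(t-\tau)^{3/2}}\,d\tau\right].$$

This function is bounded, by the Hölder property and because $X=0$ near $t=0$. We arrive at the following statement.

**Result 2.** *In the linear approximation, suppose that $\beta_j<3/2$ for $j<j_0$ and $\beta_j>3/2$ for $j\ge j_0$. The energy-integrated distribution then determines the profile down to the shell $u=t_{j_0}$, and no further. At each $t_j$ with $j\ge j_0$ there starts a bounded nonzero perturbation that leaves the distribution unchanged at all accessible nadir angles.*

These perturbations start at different depths and are therefore linearly independent. Part (i) parallels the uniqueness theorem of Schiefeneder and Haltmeier for Abel equations whose kernel has zeros on the diagonal [13]. The point here is that attenuation drives the problem out of that regime. For (15) we have $\ell_j=jl_\nu/2$ and

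$$\beta_j=-\ell_j\frac{F'(\ell_j)}{F(\ell_j)}=\left(\frac{\pi j\sigma_E}{E}\right)^2 .$$

For the sample with $E_r>11$ MeV, Ref. [3] uses $\sigma_E/E=0.12$ and $l_\nu\simeq420$ km. Then $\beta_3=1.3$ and $\beta_4=2.3$. Within the approximation (15), the integrated distribution fixes the profile down to a depth of about 56 km. At Homestake it leaves at least 25 independent perturbations invisible below that depth ($4\le j\le28$). By Result 1, retaining $E_r$ removes every such ambiguity.

## IV Physics reach of DUNE and larger detectors

**1) Accuracy of the full scan.** Let $\mathcal V$ be the set of profiles with $0\le v\le V_{max}$ and total variation at most $V_{max}$ on $[0,t_m]$. It contains every profile in this range that increases with depth, whatever the number and positions of its jumps. We measure the error of a reconstruction $\hat v$ by

$$\|\hat v-v\|_1=\int_0^{t_m}|\hat v-v|\,du=2\int|\hat V-V|\,r\,dr .$$

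**Result 3.** *For any finite resolution, and also for perfect resolution, there are constants such that for large $N$*

$$cN^{-1/4}\le\inf_{\hat v}\,\sup_{v\in\mathcal V}\,\big\langle\|\hat v-v\|_1\big\rangle\le CN^{-1/4}.\tag{20}$$

*The infimum runs over all methods of analysis, and the brackets denote the statistical average.*

The exponent is the one familiar from linear Abel inversion [14]. We transfer it to the nonlinear problem with Result 1 and standard statistical arguments.

For the upper bound, keep each event with probability $w_-/w(\ell)$, which makes the exposure uniform. We will maximize the likelihood over a finite subset of $\mathcal V$.

To choose the subset we use a theorem of Edmunds and Triebel [15]. On a bounded interval, the unit ball of the Besov space $B^{s_1}_{p_1q_1}$ can be covered by $\exp(C\varepsilon^{-1/(s_1-s_2)})$ balls of radius $\varepsilon$ in $B^{s_2}_{p_2q_2}$, provided that $s_1-s_2>\max(0,1/p_1-1/p_2)$.

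Extended by zero to a larger interval, our profiles form a bounded set in $B^1_{1\infty}$. The smoothly truncated Abel kernel has Fourier transform $O((1+|\omega|)^{-1/2})$. Together with (14), this gives

$$D\le C\|X\|_{L^2}\le C\|\delta v\|_{H^{-1/2}},\qquad H^{-1/2}=B^{-1/2}_{22}.$$

Hence there are at most $\exp(C\varepsilon^{-2/3})$ profiles $v_j\in\mathcal V$ such that every member of $\mathcal V$ lies within $D\le\varepsilon$ of one of them. Let $\hat v$ be the $v_j$ with the largest likelihood $\mathcal L_j$.

Denote the true profile by $v$, its likelihood by $\mathcal L$, and its nearest neighbor in the list by $v_0$. For Poisson data,

$$\big\langle\sqrt{\mathcal L_j/\mathcal L}\,\big\rangle=\exp\Big[-\frac{Nw_-}2\int(\sqrt{n_j}-\sqrt n)^2\,dE_r\,d\ell\Big]\le e^{-cND^2(v_j,v)},$$

$$\langle\mathcal L/\mathcal L_0\rangle=e^{\Delta\chi^2(v,v_0)}\le e^{CN\varepsilon^2}.$$

The probability of choosing $v_j$ is at most $\langle(\mathcal L_j/\mathcal L_0)^{1/4}\rangle$. Applying the Cauchy–Schwarz inequality and summing over $j$, we get

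$${\rm Prob}\,[D(\hat v,v)>x]\le\exp\big(C\varepsilon^{-2/3}+CN\varepsilon^2-cNx^2\big).$$

The choice $\varepsilon=N^{-3/8}$ gives $\langle D^2\rangle\le CN^{-3/4}$.

To pass from $D$ to the profile, compare $\delta v=\hat v-v$ with its running mean $[\Phi(t)-\Phi(t-b)]/b$, taking $\Phi=0$ for negative arguments. The two differ by at most $Cb$ in $L^1$, because the variation is bounded. The bracket in (8) has $L^1$ norm at most $4\sqrt s$ as a function of $a$. Therefore

$$\|\delta v\|_1\le Cb+\frac4{\pi\sqrt b}\|X\|_1\le Cb+\frac{CD}{\sqrt b},$$

where the last step uses the Cauchy–Schwarz inequality and (14). Taking $b=N^{-1/4}$ proves the upper bound.

For the lower bound, choose an interval inside $(0,t_m)$ on a neighborhood of which $w$ is bounded. Start from a slowly increasing linear profile. Divide the interval into cells of width $b$, and in each cell either add or omit the bump

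$$a\,\theta\big((u-u_j)/b\big),\qquad a=c\,b .$$

Here $\theta$ is a fixed smooth nonzero function supported in $[0,1]$ with zero mean. For small $c$ all these profiles increase with depth and belong to $\mathcal V$.

For two profiles that differ by one bump, the zero mean gives

$$|X|\le Ca\sqrt b\,\big(1+|t-u_j|/b\big)^{-3/2}.$$

Thus $\int X^2dt$ and $\int(\mathcal TX)^2dt$ are at most $Ca^2b^2$. Outside the chosen neighborhood, $|X|+\mathcal TX\le Cab^{3/2}$. Equations (11) and (13) now give

$$\Delta\chi^2\le CNa^2b^2\le CNb^4 .$$

Take $b$ to be a small multiple of $N^{-1/4}$, so that $\Delta\chi^2\le1/2$. The Kullback–Leibler divergence is at most $\Delta\chi^2$, and by Pinsker's inequality the two data distributions differ by at most $1/2$ in total variation.

Averaged over all the profiles, any analysis therefore misjudges the presence of each bump with probability at least $1/4$. This is Assouad's argument [16]. There are of order $1/b$ cells, and each mistake costs at least $cab$. The mean error is at least $ca\ge cN^{-1/4}$, which completes the proof.

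**2) Depth of a jump.** Let the potential have a jump of size $J$ at radius $r_0$, with the rest of the profile known. Put $t_0=\ell_0^2=1-r_0^2$, and assume that $0<\ell_0<\ell_m$ and that $w$ is continuous at $\ell_0$. Define the visibility of the shell by

$$\nu^2(\ell)=\int dE_r\,\frac{\left(\int G\kappa\,dE\right)^2}{n},$$

with $\kappa$ evaluated for $V_1=V_2=V$. It is positive by (12), and $\kappa$ and $n$ depend continuously on $\ell$ and on the profiles.

Moving the jump inward by $\delta r$ changes $v$ by $J[1+o(1)]$ in magnitude on an interval of length $\Delta\simeq2r_0\,\delta r$. With $s=t-t_0$, Eq. (6) gives $|X|\le C\Delta s^{-1/2}$ for all $s>0$, and $|X|\simeq |J|\Delta s^{-1/2}$ for $s\gg\Delta$. It follows that $\mathcal TX\le C\Delta s^{-1/4}$.

The remainder in (9) and its cross term with $\kappa X$ then contribute only $O(N\Delta^2)$ to $\Delta\chi^2$. So do the regions where $s$ is of order $\Delta$ or of order one. The main term gives a logarithm. Using $d\ell=dt/2\ell$, we obtain the following.

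**Result 4.** *As $\delta r\to0$,*

$$\Delta\chi^2=\frac{2N\,w(\ell_0)\,\nu^2(\ell_0)\,J^2r_0^2}{\ell_0}\;\delta r^2\ln\frac1{\delta r}\;[1+o(1)] .$$

*The displacement at which $\Delta\chi^2=1$ is therefore, for $N\to\infty$,*

$$\delta r\simeq\frac1{|J|\,r_0\,\nu(\ell_0)}\sqrt{\frac{\ell_0}{w(\ell_0)\,N\ln N}} .\tag{21}$$

The logarithmic gain comes from the square-root cusp at the grazing angle. Such gains from nearly smooth singularities are known in estimation theory [17].

**3) Estimates for DUNE.** The numbers in this item are rough estimates, based on (1) and on the lowest order in the potential. We restore physical units and neglect background.

In this approximation $\kappa\simeq\kappa_0\sin(2\pi\ell/l_\nu)$, with $\kappa_0=2q_1q_2(p_2-p_1)\simeq0.35$. Smearing and averaging over $E_r$ give

$$\nu^2\simeq\frac{\kappa_0^2}{2P_D}F^2(\ell_0).$$

A shallow shell at depth $h$ has $\ell_0^2\simeq2R_Eh$. The exposure needed to resolve its fine structure thus grows as

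$$F^{-2}(\ell_0)\simeq e^{h/h_*},\qquad h_*=\frac{\lambda_{att}^2}{8R_E}.$$

For $\sigma_E/E=0.07$ [7] and $l_\nu=400$ km we find $\lambda_{att}\simeq1800$ km and $h_*\simeq65$ km. Attenuation costs a factor of about 2 in exposure at $h=50$ km and about 400 at $h=400$ km. The core is identifiable in principle but far out of practical reach. Since $h_*\propto\sigma_E^{-2}$, halving the resolution width quadruples this depth scale.

Consider the jump of $0.48$ g/cm$^3$ at 25 km depth and the five-year sample of [3]. We take $P_D\simeq0.32$, $NP_D\simeq7\times10^4$ and $w\simeq1/R_E$. Without the factor $(\ln N)^{-1/2}$, the right side of (21) is then about 20 km.

The logarithmic regime requires $\sqrt\Delta\ll l_\nu/2\pi$, that is, $\delta r\ll0.3$ km. DUNE is therefore far from the asymptotic regime, in line with the modest sensitivities found in [3, 7]. We do not claim a higher significance for its five-year sample.

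## V Conclusion

1. For three flavors and to all orders in the potential, the statistical distance between two radial Earth models is equivalent to a weighted distance between their column densities, Eq. (14). The scan proposed in [3] therefore has a unique and stable solution at every radius crossed by the neutrinos, for any finite energy resolution and with arbitrary density jumps.

2. The optimal mean error of the reconstructed profile is of order $N^{-1/4}$. Perfect energy resolution improves only the constant. The sensitivity to the depth of a single jump follows the $(N\ln N)^{-1/2}$ law (21).

3. The reconstructed energy should be kept in the analysis. In the linear approximation, the energy-integrated distribution loses uniqueness at the zeros of its kernel once the logarithmic slope of the attenuation factor exceeds $3/2$ in magnitude.

4. The lower constant in (14) comes from a compactness argument. It is not explicit, and it is very small if deep layers are included. Lateral variations of the crust [7], the angular size of the source and uncertainties in the detector response lie outside our treatment, and they will matter at very high statistics.
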